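\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cala}{\mathcal A}
\newcommand{\calp}{\mathcal P}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\newcommand{\note}[1]{\smallskip\noindent\textbf{#1.} }
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Non-Linear\\ Levi Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Meromorphic function, analytic disk, Levi's theorem, pinched domain}

\begin{document}

\begin{abstract}
We give a short proof of Ivashkovich's non-linear Levi theorem. It states that
a meromorphic function on a ring domain which extends, with boundedly many
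poles, along a test sequence of graphs, extends along an infinite dimensional
analytic family of graphs and to the pinched domain which they fill. The proof
is one induction on Taylor coefficients, based on Harnack's inequality and
Cauchy's theorem. It also replaces a pole estimate of the original argument,
which an example shows to be false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}
Write $\Delta_r$ for the disk of radius $r$ about the origin of $\mathbb C$, and
$\Delta=\Delta_1$. Fix $0<\eps<1$ and let
\[
R=\{(\lambda,z)\in\mathbb C^2:\ 1-\eps<|\lambda|<1+\eps,\ |z|<1\}.
\]
Suppose that holomorphic functions $\phi_k:\Delta_{1+\eps}\to\Delta$ tend
uniformly to $\phi_0:\Delta_{1+\eps}\to\Delta$, and let $C_k$, $C_0$ be their
graphs. As in \cite{Iv}, $\{\phi_k\}$ is called a \emph{test sequence} if, for
large $k$, the differences $\phi_k-\phi_0$ have no zeros on $\partial\Delta$ and
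their winding numbers there are bounded. Zeros and poles are always counted with
multiplicity. The following is the main theorem of \cite{Iv}, with the family
of graphs made explicit.

\begin{thm}\label{main}
Let $f$ be meromorphic on $R$ and let $\{\phi_k\}$ be a test sequence. Assume
that each $f|_{C_k\cap R}$ is well defined and continues meromorphically to
$C_k$, with a number of poles bounded independently of $k$. Fix $1<r<1+\eps$.
Then there are a polynomial $W$ with all its zeros in $\Delta$ and an open ball
$\cala$ of $H^\infty(\Delta_{1+\eps})$ such that the graphs $C_\alpha$ over
$\Delta_r$ of the functions
\[
\phi_\alpha=\phi_0+W\alpha,\qquad\alpha\in\cala,
\]
lie in $\Delta_r\times\Delta$ and have the following properties.

\smallskip
{\rm (i)} Each $f|_{C_\alpha\cap R}$ is well defined and continues
meromorphically to $C_\alpha$, with a number of poles bounded independently of
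$\alpha$.

\smallskip
{\rm (ii)} The function $f$ continues meromorphically to the pinched domain
$\calp=\operatorname{Int}\bigcup_{\alpha\in\cala}C_\alpha$.
\end{thm}

\begin{rema}
The proof extends $f$ to a domain
\begin{equation}\label{P0}
\calp_0=\{(\lambda,z):\ |\lambda|<r,\ |z-\phi_0(\lambda)|<c\,|W(\lambda)|\},
\qquad c>0,
\end{equation}
which contains $\calp$. The ball $\cala$ is centered at $0$ and
$\calp=\calp_0$, except when $f$ has a pole along $C_0$. In that case $C_0$
cannot be a member of the family.
\end{rema}

\begin{rema}
In \cite[\S2.1]{Iv} the members of an analytic family are graphs over $\Delta$.
Theorem~\ref{main} provides graphs over any $\Delta_r$ with $r<1+\eps$. This is
the best possible: by Example~\ref{ex2}, (i) can fail for $r=1+\eps$, whatever
the family.
\end{rema}

\subsection{Structure of the paper and notes}\leavevmode

\note{1} Theorem~\ref{main} is proved in Section~\ref{PINCH}. The other two
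sections are not used in the proof. Section~\ref{GEN} locates the pinches, and
Section~\ref{EXMP} contains two examples.

\note{2} For horizontal disks the theorem goes back to Hartogs \cite{Ht} in the
holomorphic case and to Levi \cite{Lv} in the meromorphic case. Dinh \cite{Dh}
treated straight disks in general position by means of the complex Plateau
problem. For general test sequences we know of no argument other than that of
\cite{Iv}.

\note{3} The outer scheme of our proof is taken from \cite{Iv}. One expands
$f=\sum A_n(\lambda)z^n$, obtains $A_n$ as a limit of Taylor remainders along
the curves $C_k$, and sums the series with the help of the maximum principle.
The whole difficulty is to show that the pole orders of $A_n$ grow at most
linearly in $n$.

\note{4} Step 3 of \cite[\S2.2]{Iv} asserts that $A_n$ has at most $nN+M$ poles,
where $N$ counts the zeros of $\phi_k-\phi_0$ and $M$ the poles of $f|_{C_k}$.
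Example~\ref{ex1} shows that this is not so. The remainders have poles both at
the moving zeros of $\phi_k-\phi_0$ and at the fixed poles of the earlier
coefficients, and counting both gives only a bound quadratic in $n$.

\note{5} The new idea is to estimate the remainders on small circles instead of
counting their poles. In the coordinate $w=(z-\phi_0)/W$, the curve $C_k$ is
close to $\{w=0\}$ over a fixed large circle, but stays away from it over
suitable shrinking circles around the zeros of $W$. On these circles one can
divide by $w$ any number of times at no cost. Zeros and poles are treated
alike, and the induction needs neither Blaschke products nor further
subsequences. Part (i) follows by substitution, without the classical Levi
theorem and the Weierstrass preparation used in \cite[Proposition 2.1]{Iv}.

\section{Extension to Pinched Domains}\label{PINCH}

\subsection{Analytic families and pinched domains}\label{fam}
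Let $W$ be a polynomial whose zero set $S$ lies in $\Delta$, and let
$\cala=\{\alpha:\|\alpha-w_0\|_\infty<c_0\}$, where $w_0$ is a constant. The map
$(\lambda,\alpha)\mapsto(\lambda,\phi_\alpha(\lambda))$ is holomorphic on
$\Delta_r\times\cala$ and has rank two for $\lambda\notin S$. Distinct $\alpha$
give distinct graphs. Thus $\{C_\alpha\}$ is an infinite dimensional analytic
family in the sense of \cite[\S2.1]{Iv}. Since $\cala$ contains the constants
of the disk $|w-w_0|<c_0$, the union of the graphs consists of
\[
\calp=\{(\lambda,z):\ |\lambda|<r,\ |z-\phi_{w_0}(\lambda)|<c_0|W(\lambda)|\}
\]
and the points $(a,\phi_0(a))$, $a\in S$, which are not interior. This $\calp$
is a \emph{pinched domain} around the central graph $C_{w_0}$, with pinches
over $S$.

\subsection{Proof of Theorem \ref{main}}\label{proof}
Take $z-\phi_0(\lambda)$ as the new second coordinate, so that $\phi_0\equiv0$,
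and keep the name $R$ for the image of the ring domain. On a Stein manifold
every meromorphic function is a quotient of two holomorphic functions
\cite[\S7.4]{Ho}. Hence
\[
f=z^{-m}F,\qquad F=g/h,\qquad h(\cdot,0)\not\equiv0,
\]
where $g,h$ are holomorphic on $R$ and $m\ge0$ is the order of the pole of $f$
along $\{z=0\}$. Increasing $r$ slightly, we may assume that $h(\cdot,0)$ has no
zeros on $\partial\Delta_r$.

The meromorphic continuations $F_k$ of $F(\lambda,\phi_k(\lambda))$ have
boundedly many poles. By the argument principle the $\phi_k$ have boundedly many
zeros in $\Delta$. List the zeros of $\phi_k$ in $\Delta$, followed by the poles
of $F_k$ in $\Delta$, as $a_{1,k},\dots,a_{d,k}$. After passing to a
subsequence, $d$ is constant and $a_{i,k}\to a_i\in\bar\Delta$. Choose a disk
$D=\Delta_\rho$, $1-\eps<\rho<1$, whose boundary $\Gamma$ contains no $a_i$ and
no zero of $h(\cdot,0)$. Put
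\[
S=\{a_1,\dots,a_d\}\cap D,\qquad P_k(\lambda)=\prod_{i=1}^d(\lambda-a_{i,k}).
\]
Since $F$ is holomorphic near $\Gamma\times\{0\}$, there are an annulus
$V\supset\Gamma$ and a constant $K$ such that
\begin{equation}\label{taylor}
F(\lambda,z)=\sum_{n\ge0}A_n(\lambda)z^n,\qquad |A_n(\lambda)|\le K^{n+1}
\qquad(\lambda\in V,\ |z|<1/K).
\end{equation}
Below $k$ is large, and the constants implied by $O(\cdot)$ are independent of
$k$.

\step{1}{There are positive numbers $\delta_k\to0$ and $\kappa$ such that,
uniformly on $\bar D$,}
\begin{equation}\label{size}
\phi_k=O(\delta_k),\qquad P_k/\phi_k=O(\delta_k^{-\kappa}),\qquad P_kF_k=O(1).
\end{equation}

Write $\phi_k=Z_ku_k$, where $Z_k$ is the monic polynomial formed from the zeros
of $\phi_k$ in $\Delta$. On the circle $|\lambda|=1+\eps/2$ we have
$|Z_k|\ge(\eps/2)^d$, so $u_k\to0$ uniformly on $\Delta$ by the maximum
principle. Therefore $-\log|u_k|$ is a positive harmonic function in $\Delta$.
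With $\delta_k=\max_{\bar D}|u_k|$ and $\kappa=(1+\rho)^2/(1-\rho)^2$, Harnack's
inequality gives $\delta_k^\kappa\le|u_k|\le\delta_k$ on $\bar D$. This proves
the first two estimates. The third holds because $P_kF_k$ is holomorphic on
$\bar D$ and $F_k\to A_0$ uniformly on $\Gamma$.

\step{2}{Choice of the small circles and of $W$.}
Pass to a subsequence along which all the limits
\[
\gamma_i=\lim_{k\to\infty}\frac{\log|a_{i,k}-a_i|}{\log\delta_k}\in[0,+\infty]
\]
exist, the quotient being $+\infty$ when $a_{i,k}=a_i$. Call the point $a_{i,k}$
\emph{fast} if $\gamma_i>0$ and \emph{slow} if $\gamma_i=0$. Fix
$\gamma\in(0,1)$ smaller than every nonzero $\gamma_i$, and set
$s_k=\delta_k^\gamma$. A fast point is at distance $o(s_k)$ from its limit. For
every $\eta>0$, a slow point is eventually at distance at least $s_k^\eta$ from
$S$. In particular the polynomial $T_k=\prod_{\gamma_i=0}(\lambda-a_{i,k})$
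satisfies
\begin{equation}\label{slow}
|T_k(a)|^{n+1}/s_k\to\infty\quad\text{as }k\to\infty,
\qquad\text{for all }a\in S,\ n\ge0.
\end{equation}

Remove from $\bar D$ the open disks of radius $s_k$ centered at the points of
$S$. Call the remaining set $\Omega_k$, and let $\Gamma_k$ be the union of the
small boundary circles. Then $\Omega_k$ contains no fast point, and every
$a_{i,k}$ is at distance at least $s_k/2$ from $\Gamma_k$. Thus
$|P_k|\ge(s_k/2)^d$ on $\Gamma_k$. Fix an integer $L\ge d+\kappa/\gamma$ and put
\[
W(\lambda)=\prod_{a\in S}(\lambda-a)^L .
\]
Since $W=O(s_k^L)$ on $\Gamma_k$, the estimates \eqref{size} give
\begin{equation}\label{small}
WF_k=O(1)\quad\text{and}\quad W/\phi_k=O(1)\qquad\text{on }\Gamma_k .
\end{equation}

\step{3}{For every $n\ge0$ the function $B_n=W^{n+1}A_n$ continues
holomorphically from $V$ to $D\cup V$.}
Assume this for all $j<n$; for $n=0$ nothing is assumed. Consider the
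meromorphic function
\[
\Psi_k=WF_k\Big(\frac W{\phi_k}\Big)^{n}
-\sum_{j<n}B_j\Big(\frac W{\phi_k}\Big)^{n-j}
\]
on $\bar D$. It has three properties.
\begin{itemize}
\item On $\Gamma$ it equals $W^{n+1}\sum_{j\ge n}A_j\phi_k^{j-n}=B_n+O(\delta_k)$,
by \eqref{taylor} and \eqref{size}.
\item On $\Gamma_k$ it is $O(1)$, by \eqref{small} and the induction hypothesis.
\item The product $T_k^{n+1}\Psi_k$ is holomorphic on $\Omega_k$, because
$P_k^{n+1}\Psi_k$ is holomorphic on $\bar D$ and $\Omega_k$ contains no fast
point.
\end{itemize}
The length of $\Gamma_k$ is $O(s_k)$, and $\delta_k\le s_k$. Hence, for every
fixed polynomial $q$, Cauchy's theorem on $\Omega_k$ gives
\begin{equation}\label{key}
\int_\Gamma q\,T_k^{n+1}B_n\,d\lambda
=\int_{\Gamma_k}q\,T_k^{n+1}\Psi_k\,d\lambda+O(\delta_k)=O(s_k).
\end{equation}

Let $T=\lim T_k$. Letting $k\to\infty$ in \eqref{key}, we see that $T^{n+1}B_n$
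has no negative Laurent coefficients on $\Gamma$. So $B_n$ continues
meromorphically to $D$, with poles only in $S$. Suppose that it has a pole at
$a\in S$. Choose $q$ so that $qB_n$ has a simple pole at $a$ and no other pole
in $D$. Then the left side of \eqref{key} is a fixed nonzero multiple of
$T_k(a)^{n+1}$, which contradicts \eqref{slow}. This completes the induction.

\step{4}{Extension to the domain $\calp_0$ of \eqref{P0}.}
By \eqref{taylor} and the maximum principle, $|B_n|\le(K\sup_V|W|)^{n+1}$ on
$D\cup V$. So, for small $c>0$,
\[
G(\lambda,w)=\sum_{n\ge0}B_n(\lambda)w^n
\]
is holomorphic on $(D\cup V)\times\Delta_c$, and over $V$ we have
\begin{equation}\label{FG}
F(\lambda,W(\lambda)w)=G(\lambda,w)/W(\lambda).
\end{equation}
In the original coordinates $\max_{\bar\Delta_r}|\phi_0|<1$, so for small $c$
the closure of $\calp_0$ lies in the original bidisk
$\Delta_{1+\eps}\times\Delta$. The left side of \eqref{FG} is then meromorphic
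on $\{1-\eps<|\lambda|<r\}\times\Delta_c$. By the identity theorem the two sides
define one meromorphic function on $\Delta_r\times\Delta_c$. The map
$(\lambda,w)\mapsto(\lambda,W(\lambda)w)$ takes
$(\Delta_r\setminus S)\times\Delta_c$ biholomorphically onto $\calp_0$. Hence
$F$, and with it $f$, continues meromorphically to $\calp_0$.

\step{5}{Extension along the graphs $C_\alpha$.}
Decrease $c$ so that $|h(\lambda,W(\lambda)w)-h(\lambda,0)|<|h(\lambda,0)|$ for
$|w|<c$ and $|\lambda|\in\{\rho,r\}$. Let $\|\alpha\|_\infty<c$. By Rouch\'e's
theorem, $h(\lambda,\phi_\alpha(\lambda))$ has the same finite number $\nu$ of
zeros in $\rho\le|\lambda|\le r$ as $h(\lambda,0)$. Thus
$F(\lambda,\phi_\alpha(\lambda))$ is well defined and has at most $\nu$ poles
there. By \eqref{FG} it continues to $D$ as
$G(\lambda,\alpha(\lambda))/W(\lambda)$, which has at most $\deg W$ poles.

If $m=0$, take $\cala=\{\|\alpha\|_\infty<c\}$. If $m>0$, take
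$\cala=\{\|\alpha-c/2\|_\infty<c/2\}$; the elements of this ball have no zeros,
so the factor $\phi_\alpha^{-m}$ adds at most $m\deg W$ poles. In both cases
$f|_{C_\alpha\cap R}$ continues to $C_\alpha$ with at most $\nu+(m+1)\deg W$
poles, which is (i). By \S\ref{fam} the family sweeps a pinched domain
$\calp\subset\calp_0$, so (ii) follows from Step 4. \qed

\section{General Position}\label{GEN}

The set $S$ contains limits of poles as well as limits of zeros. Only the latter
can produce true pinches. This is the fact about the pinches from which
Corollary~1 of \cite{Iv} is deduced there. We verify it by the linear algebra
familiar from proofs of the classical Levi theorem, cf.\ \cite{Si}.

\begin{prop}
Under the hypotheses of Theorem~\ref{main}, let $b\in\Delta$. Suppose that along
some subsequence the zeros of $\phi_k-\phi_0$ do not accumulate at $b$. Then $f$
continues meromorphically from $\calp_0$ to a neighborhood of $(b,\phi_0(b))$.
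\end{prop}

\begin{proof}
We keep the notation of \S\ref{proof} and may assume that $b\in S$. Refine the
given subsequence and choose a disk $U\Subset D$ centered at $b$ so that
$\bar U\cap S=\{b\}$, the $\phi_k$ have no zeros in $\bar U$, and the poles of
$F_k$ in $\bar U$ tend to $b$ and are constant in number, say $M$. Let $Q_k$ be
the monic polynomial formed from these poles. By \eqref{FG}, $F$ is holomorphic
near $(\bar D\setminus S)\times\{0\}$. Hence for large $k$ the identity
$F(\lambda,\phi_k(\lambda))=F_k(\lambda)$ propagates from $\Gamma$ to
$\partial U$.

A system of $M$ homogeneous linear equations in $M+1$ unknowns has a nonzero
solution over the ring $\mathbb C\{z\}$. So there is
$p=\sum_{j=0}^Mp_j(z)(\lambda-b)^j\not\equiv0$ such that the Laurent expansion
of $pF$ on $\partial U$ has no terms in $(\lambda-b)^{-1},\dots,(\lambda-b)^{-M}$.
Write $pF=H^++H^-$, where $H^+$ is holomorphic near $\bar U\times\{0\}$ and
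$H^-$ contains only powers $(\lambda-b)^l$ with $l<-M$.

Suppose that $H^-=A(\lambda)z^n+O(z^{n+1})$ with $A\not\equiv0$. The functions
\[
Q_k\,\phi_k^{-n}\big(p(\lambda,\phi_k)F_k-H^+(\lambda,\phi_k)\big)
\]
are holomorphic on $\bar U$ and tend uniformly on $\partial U$ to
$(\lambda-b)^MA$. This is impossible, since the limit is nonzero and contains
only negative powers of $\lambda-b$. Hence $H^-\equiv0$, and $H^+/p$ is the
required continuation of $F$.
\end{proof}

\section{Examples}\label{EXMP}

\begin{exmp}\label{ex1}
\emph{The order of a pinch can exceed the number of zeros.} Let $\eps=1/4$ and
$t_k=1/(100k)$, and put
\[
f(\lambda,z)=\frac\lambda2\Big(1-\sqrt{1-\frac z{4\lambda^2}}\,\Big),
\qquad\phi_k(\lambda)=16\,t_k(\lambda-t_k),
\]
with the principal branch of the root. The function $f$ is holomorphic on $R$,
and $\{\phi_k\}$ is a test sequence with $\phi_0\equiv0$ and $N=1$ zero. Since
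$1-\phi_k/(4\lambda^2)=(1-2t_k/\lambda)^2$, we have $f\equiv t_k$ on $C_k\cap R$,
so $M=0$. However, for $n\ge1$ the coefficient $A_n$ is a nonzero multiple of
$\lambda^{1-2n}$, and $2n-1>nN+M$ for $n\ge2$. Moreover, $f$ branches along
$z=4\lambda^2$, so it does not continue to any domain
$\{|\lambda|<1,\ |z|<c|\lambda|\}$.
\end{exmp}

\begin{exmp}\label{ex2}
\emph{One cannot take $r=1+\eps$.} Put $\lambda_j=1+\eps-\eps/(j+1)$ for $j\ge1$,
and $\phi_k=5^{-k}\prod_{j\le k}(\lambda-\lambda_j)$. This is a test sequence
with limit $0$. The set $E_j=\{\phi_k(\lambda_j):k\ge1\}$ has at most $j$
elements, so
\[
f(\lambda,z)=\sum_{j\ge1}\frac{4^{-j}}{\lambda-\lambda_j}\prod_{e\in E_j}(z-e)
\]
is meromorphic on $\Delta_{1+\eps}\times\Delta$. Its restriction to the graph of
$\phi:\Delta_{1+\eps}\to\Delta$ has a pole at $\lambda_j$ exactly when
$\phi(\lambda_j)\notin E_j$. In particular $f$ is holomorphic on every $C_k$.

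Let $\phi_\alpha:\Delta_{1+\eps}\to\Delta$ depend holomorphically on $\alpha$ in
a Banach ball, and suppose that $f$ has finitely many poles on each graph. If
$\alpha\mapsto\phi_\alpha(\lambda_j)$ is not constant, it avoids $E_j$ on a dense
open set. By Baire's theorem this happens for only finitely many $j$. So each
difference $\phi_\alpha-\phi_\beta$ is bounded and vanishes at all but finitely
many $\lambda_j$. Since $\sum(1+\eps-\lambda_j)=\infty$, the Blaschke condition
forces $\phi_\alpha\equiv\phi_\beta$, and the family is constant.
\end{exmp}

\end{document}
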